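\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\set[1]{\left\{#1\right\}}
\newcommand{\acts}{\curvearrowright}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\dad}{dad}

\title[Markers and DAD for virtually cyclic groups]{Markers and dynamic asymptotic dimension \\ for virtually cyclic groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Amini, Li, Sawicki, and Shakibazadeh proved that the marker property forces an action of an infinite virtually cyclic group on a compact Hausdorff space to have dynamic asymptotic dimension one, and that this applies to free actions that are minimal or take place on a finite-dimensional space. We give a short, self-contained proof of the whole theorem.

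The main simplification is a construction of markers straight from the definition of covering dimension. It works for every infinite group and needs neither general position nor a metric.
\end{abstract}

\maketitle

\section{Introduction}
Dynamic asymptotic dimension, due to Guentner, Willett, and Yu \cite{gwy}, measures how many open sets it takes to cut the orbits of an action into uniformly bounded pieces. One of its uses is to estimate the nuclear dimension of crossed products. Building on ideas of Putnam \cite{p}, its value was shown in \cite[Theorem~3.1]{gwy} to be one for minimal $\ZZ$-actions on infinite compact spaces.

Amini, Li, Sawicki, and Shakibazadeh \cite{alss} extended this to all actions of infinite virtually cyclic groups with the marker property, among which are the free actions on finite-dimensional compact Hausdorff spaces. Most of the weight of their theorem lies in the existence of markers in the latter case. They pass to a free metrisable factor of finite dimension, using a lemma of Hirshberg and Wu \cite[Lemma~1.3]{hw}, and then apply two theorems of Szab\'o \cite{Szabo}. The first, \cite[Theorem~3.8]{Szabo}, is a small boundary property, obtained by a general position argument in the manner of Lindenstrauss \cite{Lind} from the dimension theory of separable metric spaces. The second turns small boundaries into markers, following Gutman \cite[Theorem~6.1]{Gutman} and Bonatti and Crovisier \cite[Lemma~3.7]{bc}.

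Parts of the theorem have since been generalised. B\"onicke and Li \cite{bl} removed freeness in the minimal case. Pilgrim \cite{Pilgrim} computed the dimension of free actions of virtually nilpotent groups on finite-dimensional compact metric spaces, by an induction on the inductive dimension which takes the finiteness of dynamic asymptotic dimension as an input. For zero-dimensional spaces, Austad and B\"onicke \cite{ab} gave a direct argument based on polynomial growth.

The aim of this note is to prove the theorem of \cite{alss} in full from compactness, normality, and the definition of covering dimension. We keep two ideas from earlier work. As in \cite{bc,Gutman,Szabo}, a marker is enlarged in finitely many steps, and each new point is put into one of $\dim X+1$ possible positions. As in \cite{gwy,alss}, the final cover consists of a thickened marker and the complement of a slightly smaller set.

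What is new is the proof of the enlargement step, Lemma~\ref{extension}. A single cover of multiplicity at most $\dim X+1$ replaces the small boundary property, so general position and the reduction to metrisable spaces are no longer needed. We also shorten the passage from markers to dynamic asymptotic dimension, where a coset decomposition replaces the structure theory of virtually cyclic groups.

\section{Definitions and Results}

Throughout, a discrete group $\Gamma$ with identity $e$ acts by homeomorphisms on a non-empty compact Hausdorff space $X$. We write $E\Subset\Gamma$ if $E$ is a finite subset of $\Gamma$, and $SY=\bigcup_{g\in S}gY$ for $S\subseteq\Gamma$ and $Y\subseteq X$.

\begin{definition}[\cite{gwy}]
Let $E\Subset \Gamma$, $U\subseteq X$, and $x\in U$. An \emph{$E$-path in $U$ based at $x$} is a sequence $e=g_0,g_1,\ldots,g_n$ in $\Gamma$ with $g_{j}\in Eg_{j-1}$ and $g_jx\in U$ for $1\leq j\leq n$. Let $F(U,E)\subseteq\Gamma$ be the set of endpoints $g_n$ of all $E$-paths in $U$, with arbitrary base points.

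The \emph{dynamic asymptotic dimension} $\dad(\Gamma\acts X)$ is the least $d$ such that every $E\Subset\Gamma$ admits an open cover $\set{U_0,\ldots,U_d}$ of $X$ with all $F(U_i,E)$ finite, and $\infty$ if there is no such $d$.
\end{definition}

For a free action one may instead ask for a uniform bound $c$ on the number of points $g_nx$ reachable from any given $x$. This is equivalent: these points lie in $F(U_i,E)x$, and conversely such a bound and freeness give $F(U_i,E)\subseteq (E\cup\set e)^c$.

\begin{definition}
A set $A\subseteq X$ is \emph{$E$-separated} if $A\cap gA=\emptyset$ for all $g\in E\setminus\set e$. The action has the \emph{marker property} if for every $E\Subset\Gamma$ there is an open $E$-separated set $U$ with $\Gamma U=X$.
\end{definition}

The translates $gA$, $g\in F$, are pairwise disjoint exactly when $A$ is $F^{-1}F$-separated, so this is the marker property as defined in \cite{alss}.

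Finally, $\dim X\leq d$ means that every finite open cover of $X$ has a finite open refinement in which no point belongs to more than $d+1$ members. We use this in the following form.
\begin{itemize}
\item[(D)] For every finite open cover $(W_i)_{i\in I}$ of $X$ there are closed sets $K_i\subseteq W_i$ covering $X$ such that each point lies in $K_i$ for at most $d+1$ indices $i$.
\end{itemize}
To obtain (D), assign each member of the refinement to one $W_i$ containing it, unite the members assigned to the same index, and shrink the resulting open cover to a closed one by normality.

\begin{theorem}[{\cite[Theorem~2.2]{alss}}]\label{main}
Suppose that an infinite virtually cyclic group $\Gamma$ acts on a compact Hausdorff space $X$. If the action has the marker property, then
\[\dad(\Gamma\acts X)=1.\]
The marker property holds in each of the following cases:
\begin{enumerate}
\item\label{minimal} the action is free and minimal;
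\item\label{fin-dim} the action is free and $\dim X<\infty$.
\end{enumerate}
\end{theorem}

Case \eqref{fin-dim} is an instance of the next statement, which was proved in \cite{Szabo} for countably infinite groups and metrisable spaces, and in \cite[Proposition~2.3]{alss} without metrisability.

\begin{prop}\label{markers}
Every free action of an infinite group on a compact Hausdorff space of finite covering dimension has the marker property.
\end{prop}

\section{Proofs}

\subsection{Marker property}
Two standard facts let us move between open and closed sets.

\begin{lemma}\label{standard}
Let $A\subseteq X$ be closed.
\begin{itemize}
\item[(a)] If $A$ is $E$-separated, where $E\Subset\Gamma$, then so is some open set containing $A$.
\item[(b)] If $A\subseteq SW$, where $S\subseteq\Gamma$ and $W$ is open, then $A\subseteq S'D$ for some finite $S'\subseteq S$ and some compact $D\subseteq W$.
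\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $g\in E\setminus\set e$ choose disjoint open sets $P_g\supseteq A$ and $Q_g\supseteq gA$, and take $\bigcap_g (P_g\cap g^{-1}Q_g)$.

(b) By regularity, $A$ is covered by the sets $sV$ with $s\in S$, $V$ open, and $\overline V\subseteq W$. Choose a finite subcover $(s_iV_i)_i$, and put $S'=\set{s_i}_i$ and $D=\bigcup_i\overline{V_i}$.
\end{proof}

The next lemma is the only place where the dimension of $X$ is used.

\begin{lemma}\label{extension}
Assume $\dim X\leq d$. Let $E,T\Subset\Gamma$ be such that $e\in E=E^{-1}$, $|T|=d+1$, and the sets $Et$, $t\in T$, are pairwise disjoint. Put $M=ET$, and let $K\subseteq X$ be a closed set whose translates $mK$, $m\in M$, are pairwise disjoint. Then every closed $E$-separated set $A$ is contained in a closed $E$-separated set $A'$ with $K\subseteq M^{-1}A'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{standard}(a), there is an open $E$-separated set $U\supseteq A$. The open sets $m^{-1}U$, $m\in M$, together with $X\setminus M^{-1}A$, cover $X$. Applying (D) and intersecting with $K$, we write $K$ as a union of closed sets
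\[K_m\subseteq m^{-1}U\quad(m\in M)\qquad\text{and}\qquad K_*\subseteq X\setminus M^{-1}A,\]
with no point in more than $d+1$ of them. The set
\[B=A\cup\bigcup_{m\in M}mK_m\]
is closed, and it is $E$-separated because it lies in $U$. Each $K_m$ is contained in $M^{-1}B$, so only $K_*$ remains to be covered.

Let $x\in K_*$, and suppose that $mx\in B$ for some $m\in M$. Since $mx\notin A$ and the $M$-translates of $K$ are disjoint, we must have $x\in K_m$. As $x$ already lies in $K_*$, this happens for at most $d$ elements $m$. Hence one of the $d+1$ disjoint sets $Et$ contains no such $m$. For this $t$ we have $Etx\cap B=\emptyset$, that is, $tx\notin EB$. Thus
\[K_*\subseteq T^{-1}(X\setminus EB),\]
and Lemma~\ref{standard}(b) gives a compact set $D\subseteq X\setminus EB$ with $K_*\subseteq T^{-1}D$. Define
\[A'=B\cup(D\cap TK).\]
This closed set contains $A$, and $K_*\subseteq T^{-1}A'$, so $K\subseteq M^{-1}A'$.

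To see that $A'$ is $E$-separated, note first that $TK$ is. Indeed, if $gtK$ meets $t'K$ for some $g\in E$ and $t,t'\in T$, then $gt=t'\in Et\cap Et'$, whence $t=t'$ and $g=e$. The set $B$ is $E$-separated too, and no element of $E=E^{-1}$ moves a point of $B$ into $D$ or a point of $D$ into $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{markers}]
Let $d=\dim X$ and $E\Subset\Gamma$. We may assume $e\in E=E^{-1}$. Since $\Gamma$ is infinite, we can pick $t_0,\ldots,t_d$ successively with $t_j\notin E^2t_i$ for $i<j$. Then $T=\set{t_0,\ldots,t_d}$ and $M=ET$ are as in Lemma~\ref{extension}.

By freeness, singletons are $M^{-1}M$-separated. By Lemma~\ref{standard}(a), regularity, and compactness, $X$ is therefore a finite union of closed $M^{-1}M$-separated sets. Starting from $A=\emptyset$, apply Lemma~\ref{extension} with each of these sets in turn as $K$. The outcome is a closed $E$-separated set $A$ with $M^{-1}A=X$, and Lemma~\ref{standard}(a) enlarges it to an open one.
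\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Case \eqref{fin-dim} follows from Proposition~\ref{markers}. In case \eqref{minimal}, for any $E\Subset\Gamma$, freeness and Lemma~\ref{standard}(a) give an open $E$-separated neighbourhood $U$ of a point, and $\Gamma U=X$ by minimality.

Now assume only the marker property, and let $z$ generate an infinite cyclic subgroup of finite index in $\Gamma$. The set $F(X,\set z)$ contains all positive powers of $z$, so $\dad(\Gamma\acts X)\geq1$.

For the upper bound, choose a finite set $R\ni e$ of representatives of the left cosets of $\langle z\rangle$, and define $h\colon\Gamma\to\ZZ$ by $h(rz^k)=k$ for $r\in R$. This map has finite fibres, $h(e)=0$, and $h(gz^k)=h(g)+k$. Given $E\Subset\Gamma$, let $N\in\NN$ bound $|h|$ on $ER$. For all $s\in E$ and $g=rz^k\in\Gamma$ we get
\begin{equation}\label{step}
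|h(sg)-h(g)|=|h(sr)|\leq N.
\end{equation}

Consider the finite sets $H=\set{g\in\Gamma : |h(g)|\leq N}$ and $L=HR^{-1}$. Take an open $L^{-1}EL$-separated set $U$ with $\Gamma U=X$. Since $\Gamma=\langle z\rangle R^{-1}$, Lemma~\ref{standard}(b) provides a compact set $C\subseteq U$ and $p\in\NN$ such that
\begin{equation}\label{return}
X=\bigcup_{|k|\leq p}z^kR^{-1}C.
\end{equation}
The open sets
\[U_0=LU\qquad\text{and}\qquad U_1=X\setminus LC\]
cover $X$. We show that $F(U_0,E)$ and $F(U_1,E)$ are finite.

\smallskip
Let $(g_j)$ be an $E$-path in $U_0$ based at $lu$, where $l\in L$ and $u\in U$. We claim that $g_jl\in L$ for all $j$, which is clear for $j=0$. Suppose $g_{j-1}l\in L$, and write $g_jlu=l'u'$ with $l'\in L$ and $u'\in U$. The element $(l')^{-1}g_jl$ lies in $L^{-1}EL$ and maps $u$ to $u'$, so it equals $e$. Hence $g_jl=l'\in L$, as claimed. It follows that $F(U_0,E)\subseteq LL^{-1}$.

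\smallskip
Let $(g_j)$ be an $E$-path in $U_1$ based at $x$. Applying \eqref{return} to $z^{-p}x$ and $z^px$, we find integers $a\in[-2p,0]$ and $b\in[0,2p]$ with $z^ax,z^bx\in R^{-1}C$. If $c\in\set{a,b}$ and $g\in\Gamma$ satisfies $|h(g)-c|\leq N$, then
\[gx=(gz^{-c})(z^cx)\in HR^{-1}C=X\setminus U_1.\]
So every $h(g_j)$ is at distance greater than $N$ from both $a$ and $b$. The sequence $h(g_j)$ starts at $0\in[a,b]$ and by \eqref{step} moves by at most $N$ at a time, so it never leaves $[a,b]$. Therefore $F(U_1,E)$ lies in the finite set $h^{-1}([-2p,2p])$.
\end{proof}

We close with two comments on Proposition~\ref{markers}.

\begin{remark}
The proof keeps the quantitative feature of the constructions in \cite{Gutman,Szabo}: for $e\in E=E^{-1}\Subset\Gamma$, it yields an open $E$-separated set of which $(\dim X+1)|E|$ translates cover $X$.
\end{remark}

\begin{remark}
The group has to be infinite. For the antipodal action of $\Gamma=\ZZ/2\ZZ$ on the circle, an open $\Gamma$-separated set $U$ with $\Gamma U=X$ would split the circle into two disjoint non-empty open sets. Accordingly, ``countable'' in \cite[Proposition~2.3]{alss} should be read as ``countably infinite''. This does not affect Theorem~\ref{main}.
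\end{remark}

\end{document}
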